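\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{{\textup{loc}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

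\numberwithin{equation}{section}

\title[Branch points and obstacles]{Constraint Maps: Branch Points in the Plateau Problem with Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every least-area disk spanned over a smooth obstacle in $\R^3$ is an immersion in the interior, provided that its contour is a rectifiable Jordan curve which does not touch the obstacle. No convexity or topological assumption is made on the obstacle. This extends the theorem of Osserman, Gulliver and Alt to the obstacle problem of Tomi and Hildebrandt, and shows that the free boundaries of these constraint maps contain no branch points. The result is necessarily global: for a contour which touches a round obstacle, we construct a solution with a true branch point on its free boundary. The proof compares the total curvature of a given solution with that of suitably selected immersed solutions.
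\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article concerns the branch points of {\it constraint maps}, in the setting where these maps first appeared: the Plateau problem with an obstacle. We show that in three-dimensional space the solutions have no interior branch points when the contour is disjoint from the obstacle, and that this condition cannot be dropped.

Let $M\subset\R^m$ be a smooth domain with compact boundary. A \emph{minimizing constraint map} is a minimizer of
\[
\cE[u]=\int_\Omega |Du|^2\,dx
\]
among maps $u\colon\Omega\to\overline M$ with given boundary values. The set $M^c$ is the \emph{obstacle}, and the relative boundary of $u^{-1}(M)$ in $\Omega$ is the \emph{free boundary}.

Two kinds of singularities separate this problem from the scalar obstacle problem: discontinuities, and \emph{branch points}, at which $Du=0$. Figalli, Guerra, Kim and Shahgholian \cite{FGKS,FGKSi} have singled out as fundamental the question of whether they can meet the free boundary. For uniformly convex obstacles they proved that discontinuities cannot. They also showed that branch points can, even for a round obstacle, and that the free boundary then has singularities with no scalar counterpart. We refer to \cite{FGKSi} for an account of the theory and a list of open problems, two of which have since been addressed in \cite{DLLM,Liu}.

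The most classical constraint maps are the following. Let $\D$ be the unit disk, let $\Gamma\subset\overline M$ be a Jordan curve, and set
\[
\cC(\Gamma)=\big\{w\in W^{1,2}(\D;\overline M)\cap C(\overline\D): w|_{\partial\D}\text{ is a weakly monotone parametrization of }\Gamma\big\}.
\]
A minimizer of $\cE$ in $\cC(\Gamma)$ will be called a \emph{solution with contour $\Gamma$}. It is a conformally parametrized disk of least area among those which span $\Gamma$ without entering the obstacle. Existence and regularity of solutions were studied in the early 1970s by Tomi \cite{T1,T2} and Hildebrandt \cite{H1,H2}, and solutions are now known to be of class $C^{1,1}$ in the interior \cite{FKS}. These results are about the parametrization. To know that the surface itself is regular, one has to exclude branch points.

Without an obstacle, and for $m=3$, this was done in the same years by Osserman \cite{O}, Gulliver \cite{G1} and Alt \cite{Alt}; see also \cite{GOR,G2,MW}. The question does not arise for graphs or boundaries of sets \cite{K,Mi}. For parametric surfaces with an obstacle it has, to our knowledge, remained open. Our main result answers it.

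\begin{thm}\label{thm:main}
Let $M\subset\R^3$ be a smooth domain with compact boundary, and let $\Gamma\subset M$ be a rectifiable Jordan curve. Then every solution with contour $\Gamma$ is an immersion in $\D$.
\end{thm}

\begin{rem}
The obstacle may be non-convex, disconnected and of any genus, and $\Gamma$ may be knotted. The dimension is optimal, since $z\mapsto(z^2,z^3)$ is area-minimizing in $\R^4$. We make no assertion about branch points on $\partial\D$.
\end{rem}

As a consequence, the scalar theory applies at every point of the free boundary. We write $\rho$ for the signed distance to $\partial M$, positive in $M$.

\begin{cor}\label{cor:fb}
In the setting of Theorem \ref{thm:main}, suppose that the obstacle has positive mean curvature, that is, $\Delta\rho>0$ on $\partial M$. Then the free boundary of any solution $u$ has finite length. It consists of a relatively open part, which is locally a $C^1$ arc, and of a closed part, which is locally contained in a $C^1$ arc and at whose points $u^{-1}(\partial M)$ has density zero.
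\end{cor}

The classical proof has two steps. A local cut-and-paste argument excludes \emph{true} branch points, that is, those near which $u$ is not a branched covering of an embedded $C^1$ surface. The remaining, \emph{false}, branch points are excluded by the unique continuation principle (UCP), which propagates the covering up to the contour. Both steps fail in the presence of an obstacle, because two sheets can rest on it together and then separate without crossing. Our second result shows that this failure is real.

\begin{thm}\label{thm:example}
Let $M$ be the complement of the closed unit ball in $\R^3$. There are a $C^{1,1}$ Jordan curve $\Gamma\subset\overline M$ and a solution with contour $\Gamma$ which has a true interior branch point on its free boundary.
\end{thm}

Thus no local argument can prove Theorem \ref{thm:main}, and the hypothesis $\Gamma\subset M$ cannot be relaxed to $\Gamma\subset\overline M$. For contours touching the obstacle, the following remains true.

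\begin{thm}\label{thm:some}
Let $M\subset\R^3$ be a smooth domain with compact boundary, and let $\Gamma\subset\overline M$ be a $C^1$ Jordan curve which is contractible in $\overline M$. Then at least one solution with contour $\Gamma$ is an immersion in $\D$.
\end{thm}

Let us describe the proof of Theorem \ref{thm:main}. We make $\partial M$ convex by a change of metric that is small in $C^0$ and bounded in $C^1$. The least-area disks of the new metric are immersed by the theorem of Gulliver, and stability prevents them from developing interior branch points in the limit. This gives Theorem \ref{thm:some}, but it says nothing about a \emph{given} solution $u$, since solutions need not be unique.

To reach $u$, we observe that by the Gauss--Bonnet formula the number of branch points is an \emph{affine function of the area measure}, among disks which are carried by the image of $u$ and have the same conormal. A further small change of metric selects an immersed solution on which this function is almost as large as on $u$. Hence $u$ has no branch points.

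The main difficulty is that curvature can be lost at the contour, where the approximating disks could develop half of an Enneper surface. This surface is area-minimizing \cite{W}, so stability does not exclude it. We exclude it by first moving the contour, and then adding a degenerate force which keeps the approximating disks on one side of a minimal annulus. The UCP enters in both operations, and this is where we need $\Gamma\subset M$.

Several ingredients come from earlier work. The treatment of convex boundaries follows Meeks--Yau \cite{MY}, and the use of stability to control limits goes back to Schoen \cite{S}. The Riemann surface of germs is that of Gulliver--Osserman--Royden \cite{GOR}. The linear dependence of the Euler characteristic on multiplicities is familiar from the theory of branched surfaces, see e.g.\ \cite{FO}. The combination of a De Giorgi iteration with a negative power of a degenerate force is taken from \cite{FGKS}.

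\medskip

The paper is arranged as follows. Section \ref{sec:prelims} fixes the notation and recalls the basic properties of solutions. Section \ref{sec:example} contains the proof of Theorem \ref{thm:example}. In Section \ref{sec:contour} we reduce Theorem \ref{thm:main} to a special class of contours. In Section \ref{sec:approx} we construct the approximations and prove Theorem \ref{thm:some}, and in Section \ref{sec:boundary} we study them near the contour. Theorem \ref{thm:main} and Corollary \ref{cor:fb} are proved in Section \ref{sec:curvature}. Section \ref{sec:probs} lists some open problems.

\section{Notation and terminology}\label{sec:prelims}

From now on $M\subset\R^3$ is a smooth domain with compact boundary. We identify $\R^2$ with $\C$ and write $\partial=\partial/\partial z$ and $w_i=\partial w/\partial x_i$. Derivatives in the domain are denoted by $D$, and those in the target by $\nabla$. The area and the \emph{area measure} of a map $w$ are given by
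\[
\cA(w)=\int |w_1\times w_2|\,dx,\qquad \int h\,d\mu_w=\int h(w)\,|w_1\times w_2|\,dx .
\]
If $w$ is weakly conformal we write $\lambda_w=|w_1|=|w_2|$. A \emph{boundary annulus} is a set of the form $\{r_0<|z|<1\}$. We set $a(\Gamma)=\inf_{\cC(\Gamma)}\cA$.

We use the following known facts.
\begin{enumerate}
\item[(P1)] A map $u\in\cC(\Gamma)$ is a solution if and only if it is weakly conformal and $\cA(u)=a(\Gamma)$. A solution exists if $\Gamma$ is of class $C^1$ and contractible in $\overline M$. See \cite{Mo,T1,H1}, and \cite{LW} for general targets.
\item[(P2)] A solution belongs to $C^{1,1}_\loc(\D)$, is harmonic in $u^{-1}(M)$, and satisfies $|\Delta u|\le C|Du|^2$, with $C$ depending only on $M$. See \cite{D,FKS}.
\item[(P3)] If $\Gamma\subset M$, a solution is a classical minimal surface in a boundary annulus. Hence it maps $\partial\D$ homeomorphically onto $\Gamma$, and it is smooth up to $\partial\D$ in that annulus if $\Gamma$ is smooth. See \cite{DHT,HH}.
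\end{enumerate}

Near a branch point we rely on the following standard form of the similarity principle, cf.\ \cite{HW}.

\begin{lem}\label{lem:factor}
Let $V\in W^{2,4}(B;\R^3)$ satisfy $|\Delta V|\le L|DV|$ in a disk $B$ of radius at most $r(L)$. Then $\partial V=PH$, where $H\colon B\to\C^3$ is holomorphic and $P$ is a matrix field with $|P-I|\le\frac12$ and $\|P\|_{W^{1,4}(B)}\le C(L)$.
\end{lem}

\begin{proof}
We have $\bar\partial(\partial V)=Q\,\partial V$ for a measurable matrix field with $|Q|\le L$. If $T$ is the Cauchy transform of $B$ and the radius is small, the equation $P=I+T(QP)$ is solved by contraction in $L^\infty$. The $W^{1,4}$ bound is the Calder\'on--Zygmund estimate, and $\bar\partial(P^{-1}\partial V)=0$.
\end{proof}

In particular, the branch points of a non-constant such map on a connected domain are isolated. Near each of them,
\begin{equation}\label{eq:expansion}
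\partial V=(z-p)^{\ell}G,\qquad G\in W^{1,4},\quad G(p)\ne0,
\end{equation}
for an integer $\ell=\ell(p)\ge1$. We denote by $b(u)$ the sum of the orders $\ell(p)$ over the branch points of $u$ in $\D$, and by $K_u$ the Gauss curvature of $u$, which is defined almost everywhere.

\begin{lem}[Gauss--Bonnet]\label{lem:GB}
Let $\Gamma\subset M$ be smooth, with curvature vector $\vec\kappa$. Let $u$ be a solution with $Du\neq0$ on $\partial\D$ and with outer unit conormal $\eta$. Then $K_u\lambda_u^2\in L^1(\D)$ and
\[
\int_\D K_u\lambda_u^2\,dx=2\pi\big(1+b(u)\big)+\int_\Gamma\vec\kappa\cdot\eta\,d\cH^1 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:expansion} the unit normal $N$ belongs to $W^{1,4}(\D)$, and $|K_u|\lambda_u^2\le|DN|^2$. Away from the branch points we have $-\Delta\log\lambda_u=K_u\lambda_u^2$ in the sense of distributions. Near a branch point $p$, the function $\log\lambda_u-\ell(p)\log|z-p|$ is in $W^{1,4}$. Since points have zero capacity,
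\[
-\Delta\log\lambda_u=K_u\lambda_u^2-2\pi\sum_p\ell(p)\delta_p\quad\text{in }\D.
\]
We integrate, and use that $1+\partial_r\log\lambda_u=-\lambda_u\,\vec\kappa\cdot\eta$ on $\partial\D$.
\end{proof}

\section{On the minimality of a branched disk}\label{sec:example}

The example has two sheets which share a spherical cap. Beyond the cap one of them stays on the sphere, while the other leaves along a catenoid. We join the sheets at a branch point on the rim of the cap, and prove minimality by a calibration.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Write $y=(y',y_3)\in\C\times\R$. For $a\in[0,1]$ and $r\in[0,1)$ let
\[
\psi_a(r)=1-\int_0^r\tan\theta_a(s)\,ds,\qquad \theta_a(s)=\arcsin\min\{s,a^2/s\}.
\]
The graph of $\psi_1(|y'|)$ is the upper hemisphere. The graph of $\psi_a(|y'|)$ agrees with it for $|y'|\le a$. For $|y'|>a$ it lies in $M$, and it is minimal there because $s\sin\theta_a(s)$ is constant.

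For fixed $r>0$, the function $a\mapsto\psi_a(r)$ decreases from $1$ to $\psi_1(r)$ on $[0,r]$, with negative derivative on $(0,r)$. So each point with $|y'|<1$ and $\psi_1(|y'|)\le y_3\le1$ lies on exactly one graph with $a\le|y'|$. Let $Z(y)$ be the upward unit normal of this graph, and put $Z=e_3$ for $y_3\ge1$. Then $Z$ is a continuous unit vector field on
\[
U=\{|y'|<1,\ y_3\ge\psi_1(|y'|)\},
\]
and it is normal to all the graphs, including their spherical parts. In the interior of $U$ it is weakly divergence-free, since on each side of the plane $\{y_3=1\}$ it is normal to a smooth minimal foliation.

Now fix a small $a>0$. Let $\Omega=\{|z-\frac12|<1\}$ and $h(z)=a(\frac12z^2-1)$, and define on $\overline\Omega$
\[
w(z)=\begin{cases}
\big(h(z),\psi_a(|h(z)|)\big)&\text{if }\im z\ge0,\\
\big(h(z),\psi_1(|h(z)|)\big)&\text{if }\im z\le0.
\end{cases}
\]
On the segment $[-\frac12,\frac32]$ we have $|h|\le a$, with strict inequality at the endpoints. Thus $w$ is a well-defined Lipschitz map into $\overline M$, and $w|_{\partial\Omega}$ is a regular $C^{1,1}$ curve. The only two points of $\partial\Omega$ with the same image under $h$ are $\pm i\sqrt3/2$. There $|h|=\frac{11}8a>a$, so the heights are different. Hence $\Gamma=w(\partial\Omega)$ is a Jordan curve. Since $h$ preserves orientation,
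\begin{equation}\label{eq:calibrated}
\cA(w)=\int_\Omega Z(w)\cdot w_1\times w_2\,dx\le Ca^2 .
\end{equation}

Let $v$ be a solution with contour $\Gamma$, oriented as $w$. By (P2) its mean curvature is bounded by a universal constant. By the monotonicity formula, if $v$ reached distance $\frac14$ from $\Gamma$ its area would be at least a universal constant. So, for small $a$, the image of $v$ lies in $U'=U\cap\{|y'|\le\frac12\}$.

Translating and mollifying $Z$, we approximate it locally uniformly on $U'$ by smooth fields which are divergence-free in a contractible neighborhood of $U'$. These fields are curls, so by Stokes' theorem they have the same flux through $v$ and $w$. In the limit, \eqref{eq:calibrated} gives $\cA(w)\le\cA(v)=a(\Gamma)$.

The map $w$ has bounded distortion. By the measurable Riemann mapping theorem there is a quasiconformal homeomorphism $\vp\colon\overline\D\to\overline\Omega$ such that $u=w\circ\vp$ is weakly conformal. By (P1), $u$ is a solution. Let $p=\vp^{-1}(0)$. For small $s>0$ we have $w(s)=w(-s)$, so $u$ is not injective near $p$, and therefore $Du(p)=0$. Moreover, $w(is)\in M$ lies vertically above $w(-is)\in\partial M$, and the tangent plane at $p$ is not vertical. Thus $p$ is a true branch point and belongs to the free boundary.
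\end{proof}

\section{Unique continuation and the choice of the contour}\label{sec:contour}

In this section we show that it suffices to prove Theorem \ref{thm:main} for the following class of solutions.

\begin{defn}\label{def:reduced}
A solution $u$ with contour $\Gamma$ is \emph{reduced} if the following hold:
\begin{enumerate}
\item[(i)] $\Gamma$ is a smooth curve in an embedded open minimal annulus $A\subset M$, and $Du\ne0$ on $\partial\D$;
\item[(ii)] there is a unit vector field $\eta$ along $\Gamma$, tangent to $A$, such that every solution $w$ with contour $\Gamma$ satisfies $\partial_rw=\lambda_w\,\eta(w)$ on $\partial\D$;
\item[(iii)] near each point of $\Gamma$, the set $u(\overline\D)$ is contained in finitely many embedded real-analytic surfaces.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:reduce}
If some solution with rectifiable contour in $M$ has a branch point in $\D$, then so does some reduced solution.
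\end{prop}

We would like to restrict $u$ to a slightly smaller disk. However, if distinct sheets overlap near the contour, the image of the new boundary need not be a Jordan curve. So we first study such overlaps.

Let $u$ be a solution with rectifiable contour $\Gamma\subset M$, and let $X$ be the component of $\D\cap u^{-1}(M)$ which contains a boundary annulus. Note that
\begin{equation}\label{eq:cluster}
z\in\overline X\ \text{ and }\ u(z)\in M\qquad\Longrightarrow\qquad z\in X\cup\partial\D.
\end{equation}
On $X$ the map $u$ is a classical branched minimal surface, so the UCP holds. We apply the construction of \cite[\S3]{GOR} to two copies of $X$ with opposite orientations, identifying points which define the same germ of oriented surface. This gives:
\begin{itemize}
\item a possibly disconnected Riemann surface $\Sigma$ and a conformal harmonic map $f\colon\Sigma\to M$;
\item a holomorphic map $\pi\colon X\to\Sigma$ with $u=f\circ\pi$;
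\item an antiholomorphic involution $\iota$ of $\Sigma$ without fixed points, given by reversing the orientation, such that $f\circ\iota=f$ and $\Sigma=\pi(X)\cup\iota\pi(X)$.
\end{itemize}
Two regular points $\sigma,\sigma'$ of $f$ define the same germ of unoriented surface only if $\sigma'\in\{\sigma,\iota\sigma\}$. The fibers of $f$ and of $u|_X$ are discrete.

\begin{lem}\label{lem:dichotomy}
Either $\pi$ extends continuously to $X\cup\partial\D$, or $\pi$ is injective and $\pi(X)\cap\iota\pi(X)=\emptyset$.
\end{lem}

\begin{proof}
Let $J$ be the set of $\xi\in\partial\D$ such that $\pi(z_k)$ converges in $\Sigma$ for some sequence $z_k\to\xi$. Let $\xi\in J$ and let $\sigma$ be the corresponding limit, so that $f(\sigma)=u(\xi)$. There are arbitrarily small closed disks $V$ around $\sigma$ with $u(\xi)\notin f(\partial V)$. For small $r$, the connected set $\pi(B_r(\xi)\cap\D)$ meets $V$ and misses $\partial V$, so it lies in $V$. It follows that $J$ is open and that $\pi$ extends continuously to $X\cup J$.

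\smallskip
\emph{We claim that $J$ is either empty or all of $\partial\D$.} If not, let $I$ be a component of $J$, an open arc whose endpoints are not in $J$. Any given point of $\pi(I)$ lies in $\pi'(X)$, where $\pi'$ is either $\pi$ or $\iota\pi$. Since $\pi'$ is locally a power map, the path $\pi|_I$ can be lifted locally. Take a maximal lift $\gamma\colon I'\to X$, defined on an open subarc $I'\subset I$. Then $\pi'\circ\gamma=\pi$ and $u\circ\gamma=u$ on $I'$. In particular $\gamma$ is injective.

Let $\xi$ be an endpoint of $I'$. By \eqref{eq:cluster}, the cluster set of $\gamma$ at this end is contained in the countable set $\{\xi\}\cup(X\cap u^{-1}(u(\xi)))$. Being connected, it is a single point. If this point were in $X$, then $\pi|_{I'}$ would have a limit at $\xi$, so $\xi\in J$ and the lift could be continued. Hence $\gamma$ tends to $\xi$.

Replacing the arc $I'$ of $\partial\D$ by $\gamma$, we therefore obtain a Jordan curve in $\overline\D$ which $u$ maps homeomorphically onto $\Gamma$. The domain it bounds omits an open subset of $\D$. Composing $u$ with a Riemann map of this domain, we get an element of $\cC(\Gamma)$ with smaller area than $u$. This proves the claim.

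\smallskip
It remains to consider the case $J=\emptyset$. By \eqref{eq:cluster}, $\pi$ is then proper, so it is a branched covering, of some finite degree $d$, of a component of $\Sigma$. Since $J=\emptyset$ and $u$ is injective on $\partial\D$, we also have
\begin{equation}\label{eq:partners}
z_k\to\xi\in\partial\D,\quad \pi(z_k')\in\{\pi(z_k),\iota\pi(z_k)\}\qquad\Longrightarrow\qquad z_k'\to\xi.
\end{equation}
Suppose that $d\ge2$, and let $\zeta_1(z),\dots,\zeta_d(z)$ be the points of $\pi^{-1}(\pi(z))$, listed with multiplicity. The function $\prod_{i\ne k}(\zeta_i-\zeta_k)$ is holomorphic in $X$ and not identically zero. By \eqref{eq:partners} it tends to zero on $\partial\D$, which is impossible. So $\pi$ is injective.

Finally, if the components $\pi(X)$ and $\iota\pi(X)$ meet, they coincide. Then $g=\pi^{-1}\circ\iota\circ\pi$ is an antiholomorphic map of $X$ to itself which, by \eqref{eq:partners}, extends to the identity on $\partial\D$. This forces $g(z)=1/\bar z$, which does not lie in $\D$.
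\end{proof}

We shall also use a general position remark. Let $Y\Subset\Sigma$ be an annulus with $Y\cap\iota Y=\emptyset$, and let $F\subset\R^3$ be finite. Then there is a smooth essential Jordan curve $c\subset Y$ such that
\begin{equation}\label{eq:generic}
f\text{ embeds a neighborhood of }c,\qquad f(c)\cap F=\emptyset.
\end{equation}
Indeed, we can first avoid $f^{-1}(F)$ and the branch points of $f$. The pairs of distinct regular points of $Y$ with the same image form a real-analytic set. Its dimension is at most one, since such points define different germs. A small perturbation of $c$ then makes the surface $c\times c$ miss this set in the four-manifold $Y\times Y$.

\begin{proof}[Proof of Proposition \ref{prop:reduce}]
Let $u$ have a branch point $p\in\D$. We shall construct a curve $c$ as in \eqref{eq:generic}, with image $\Gamma'=f(c)$, and two conformal maps $u'$ and $e$ such that
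\begin{equation}\label{eq:split}
\cA(u')+\cA(e)=\cA(u).
\end{equation}
Here $u'\in\cC(\Gamma')$ has an interior branch point. The map $e$ is defined on an annulus, is smooth near one boundary circle, which it maps diffeomorphically onto $\Gamma'$, and maps the other circle homeomorphically onto $\Gamma$.

\smallskip
\emph{Case 1: $\pi$ is injective on a boundary annulus $R$, and $\pi(R)\cap\iota\pi(R)=\emptyset$.}
Take $|p|<r_1<r_2<1$ close to $1$. Let $Y=\pi(\{r_1<|z|<r_2\})$, and let $F$ be the image of the branch points of $u$ in $\{|z|\le r_2\}$. Choose $c$ as in \eqref{eq:generic}. Its preimage in $R$ divides $\D$ into a disk and an annulus. We let $u'$ and $e$ be the restrictions of $u$ to these two sets, conformally reparametrized.

\smallskip
\emph{Case 2: there is no such annulus.}
By Lemma \ref{lem:dichotomy}, $\pi$ extends to a continuous map on $X\cup\partial\D$, which is proper by \eqref{eq:cluster}. The set $\tilde\Gamma=\pi(\partial\D)$ is a Jordan curve on which $f$ is injective, so $\tilde\Gamma\cap\iota\tilde\Gamma=\emptyset$. Choose an annulus $Y\Subset\Sigma$ with $Y\cap\iota Y=\emptyset$ which is divided by $\tilde\Gamma$ into two annuli $Y^\pm$. We can assume that its boundary circles $c^\pm\subset\partial Y^\pm$ are smooth and contain no critical value of $\pi$.

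Let $\Omega$ be the component of $\pi^{-1}(Y)$ which contains $\partial\D$. It is obtained by removing from $\overline\D$ finitely many disjoint closed smooth disks. Their boundaries cover $c^+$ with degrees $k_1,\dots,k_{n_+}$, and $c^-$ with degrees $l_1,\dots,l_{n_-}$. The multiplicity of $\pi|_\Omega$ is $\sum k_i$ over $Y^+$ and $\sum l_i$ over $Y^-$. Since $\pi(\partial\Omega)$ is null-homologous in $\overline Y$, these numbers differ by one. We choose the signs so that
\[
\textstyle\sum l_i=n,\qquad \sum k_i=n+1.
\]
If $n=0$, the open map $\pi$ sends $\Omega\cap\D$ injectively into $Y^+$, and we are in Case 1. So $n\geq1$, and $n_\pm\ge1$.

We now replace $\pi|_\Omega$ by another branched covering with the same inner boundary. Let $F$ be the set of branch values of $u|_{\overline\D\setminus\Omega}$ and of $f|_{\overline Y}$, and choose $c\subset Y^+$ as in \eqref{eq:generic}. For distinct points $\alpha_i,\beta_i$ close to $0$, let
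\[
h(z)=\prod_{i=1}^{n_+}\Big(\frac{z-\alpha_i}{1-\bar\alpha_iz}\Big)^{k_i}\prod_{i=1}^{n_-}\Big(\frac{z-\beta_i}{1-\bar\beta_iz}\Big)^{-l_i}.
\]
Near $\partial\D$ the function $h$ is close to the identity, so it restricts to a diffeomorphism of $\partial\D$. The function $h'/h$ has $n_++n_-$ simple poles in $\D$, and its winding number on $\partial\D$ is $-1$. So it has $n_++n_--1\ge1$ zeros in $\D$.

For small $\e>0$, the set $\Omega'=\{z\in\overline\D:\e<|h|<1/\e\}$ contains these zeros. It is a disk with $n_++n_-$ holes, whose boundaries cover the circles of radii $\e$ and $1/\e$ with degrees $k_i$ and $l_i$ respectively. Let $\Psi$ be an orientation-preserving diffeomorphism from $\{\e\le|\zeta|\le1/\e\}$ to $\overline Y$ which takes the circles of radii $\e,1,1/\e$ to $c^+,c,c^-$.

Give $\Omega'$ the complex structure for which $\Psi\circ h$ is holomorphic. Fill its holes with the disks of $\overline\D\setminus\Omega$, gluing the boundary circles by isomorphisms of coverings of $c^\pm$. Near these circles, $\Psi\circ h$ and $\pi$ fit together to a local homeomorphism into $\Sigma$, so the complex structures fit together as well. The resulting surface is conformally $\overline\D$. On it, the maps $f\circ\Psi\circ h$ and $u$ define a conformal map $u'\in\cC(\Gamma')$, which is branched at the zeros of $h'/h$.

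Let $E\subset Y^+$ be the annulus between $c$ and $\tilde\Gamma$, and let $e$ be $f|_E$, conformally reparametrized. Away from $c\cup\tilde\Gamma$, the multiplicity of $\Psi\circ h$ is that of $\pi|_\Omega$ minus the characteristic function of $E$. Since $\Gamma$ and $\Gamma'$ have zero area, \eqref{eq:split} follows.

\smallskip
\emph{Conclusion.} In both cases $u'$ satisfies (i) and (iii) of Definition \ref{def:reduced}, with $A$ the image of a thin neighborhood of $c$.

Let $w$ be any solution with contour $\Gamma'$. It is Lipschitz by (P2) and (P3). We can join $w$ to $e$ by a Lipschitz homotopy inside $\Gamma'$, which has zero area, and so obtain an element of $\cC(\Gamma)$. Thus $a(\Gamma)\le\cA(w)+\cA(e)$. By \eqref{eq:split}, $u'$ is a solution and
\[
a(\Gamma)=\cA(w)+\cA(e)=\tfrac12\cE[w]+\tfrac12\cE[e].
\]
Given a smooth vector field $Z$ on $\R^3$, let $w_s=w+s\zeta Z(w)$ and $e_s=e+s\zeta'Z(e)$. Here $\zeta,\zeta'$ are cut-off functions which equal $1$ on the circles mapped to $\Gamma'$ and are supported near them. For small $|s|$, the same gluing gives $a(\Gamma)\le\frac12\cE[w_s]+\frac12\cE[e_s]$, with equality at $s=0$. Let $-\eta$ be the outer unit conormal of $e$ along $\Gamma'$. Differentiating in $s$, we find
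\[
\int_{\partial\D}Z(w)\cdot\partial_rw=\int_{\Gamma'}Z\cdot\eta=\int_{\partial\D}Z(w)\cdot\eta(w)\,\lambda_w .
\]
Since $Z$ is arbitrary and $w$ is injective on $\partial\D$, this proves (ii).
\end{proof}

\section{Approximation by immersed disks}\label{sec:approx}

In this section $\Gamma\subset\overline M$ is a $C^1$ Jordan curve which is contractible in $\overline M$. A map in $\cC(\Gamma)$ is \emph{normalized} if it sends the cube roots of unity to three given distinct points of $\Gamma$.

Let $\Lambda=2+2\max_{\partial M}|\Hess\rho|$. We call $\phi\in C^\infty(\overline M)$ a \emph{weight} if it is constant outside a compact set and
\[
\nabla\phi\cdot\nabla\rho\le1-\Lambda\quad\text{on }\partial M.
\]
In the metric $e^\phi|dy|^2$, the Hessian of $\rho$ on $T(\partial M)$ is $\Hess\rho+\frac12(\nabla\phi\cdot\nabla\rho)I<0$. So $\partial M$ is strictly convex in this metric.

We use the following classical theorem. In a smooth, homogeneously regular Riemannian three-manifold without boundary, every contractible $C^1$ Jordan curve bounds a conformal disk which minimizes both energy and area \cite{Mo}. This disk is a smooth immersion in $\D$ \cite{G1,G2}, and it is smooth in $\overline\D$ if the curve is smooth \cite{HH}.

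As in \cite{MY}, the theorem applies to $(\overline M,e^\phi|dy|^2)$. By convexity, the metric extends smoothly to a collar $\partial M\times[0,\infty)$ in the form $ds^2+\gamma_s$, with $\gamma_s$ non-decreasing and eventually constant. The retraction onto $\overline M$ strictly decreases the energy of any disk spanning $\Gamma$ which leaves $\overline M$.

Hence for each weight $\phi$ there is a normalized conformal map $v\in\cC(\Gamma)$ which minimizes both $\int e^{\phi(v)}|Dv|^2$ and $\int e^\phi\,d\mu_v$. We call it a \emph{$\phi$-minimizer}. It is an immersion in $\D$, and it solves
\begin{equation}\label{eq:weighted}
\Delta v=\lambda_v^2\,\nabla\phi(v)-\sum_{i=1}^2(\phi\circ v)_i\,v_i .
\end{equation}

For the rest of the section, $\phi_j$ is a sequence of weights which is bounded in $C^1(\overline M)$, and $v_j$ is a $\phi_j$-minimizer. By \eqref{eq:weighted}, $|\Delta v_j|\le C|Dv_j|^2$.

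\begin{lem}\label{lem:compact}
A subsequence of $(v_j)$ converges to a conformal map $v\in\cC(\Gamma)$, uniformly in $\overline\D$ and in $C^1_\loc(\D)$. If $\Gamma$ is smooth, the convergence holds in $C^1(\overline\D)$.
\end{lem}

\begin{proof}
We follow Morrey's argument. Since the weights are bounded, so are the energies. Let $D(r)$ be the energy of $v_j$ in $B_r(x)\cap\D$, where $r<\frac12$ and either $B_r(x)\subset\D$ or $x\in\partial\D$. We claim that $D(r)\le CrD'(r)$ for a.e.\ $r$.

This is clear unless $rD'(r)$ is small. In that case the image of $\partial B_r(x)\cap\D$ is short, of length at most $(2\pi rD'(r))^{1/2}$. If $x\in\partial\D$, the normalization forces the image of $B_r(x)\cap\partial\D$ to be the shorter arc of $\Gamma$ between its endpoints. The length of this arc is comparable to its chord, and we reparametrize it with constant speed. The resulting closed curve lies in a piece of $\overline M$ which is bi-Lipschitz equivalent to a convex set. Coning it off gives a competitor with energy at most $CrD'(r)$ in $B_r(x)\cap\D$, and the claim follows by minimality.

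By the Dirichlet growth theorem, the maps $v_j$ are uniformly H\"older continuous in $\overline\D$. An equicontinuous family of $W^{2,4}_\loc$ solutions of $|\Delta V|\le C|DV|^2$ has locally bounded gradients: otherwise, rescaling at almost maximum points of the gradient would produce a non-constant limit with zero oscillation. So $(v_j)$ is bounded in $W^{2,4}_\loc(\D)$, and the first assertion follows.

Now let $\Gamma$ be smooth and let $\xi\in\partial\D$. Let $\vp$ be a M\"obius map from the upper half-plane to $\D$ with $\vp(0)=\xi$. Let $\Theta$ be a smooth chart near $v(\xi)$ which sends $\Gamma$ into the first axis, and whose differential is orthogonal along $\Gamma$. On a fixed half-disk around $0$, put $V_j=\Theta\circ v_j\circ\vp$. On the real axis, $V_j^2=V_j^3=0$, and by conformality the normal derivative of $V_j^1$ vanishes. Hence the extension
\begin{equation}\label{eq:reflect}
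V_j(\bar z)=\big(V_j^1(z),-V_j^2(z),-V_j^3(z)\big)
\end{equation}
is of class $C^{1,1}$ and satisfies $|\Delta V_j|\le C|DV_j|^2$ in a full disk. The interior argument now applies to $V_j$.
\end{proof}

The next lemma describes how a branch point can appear in a limit of unbranched maps.

\begin{lem}\label{lem:blowup}
Let $V_j\in W^{2,4}(B;\R^3)$ satisfy $|\Delta V_j|\le L|DV_j|$ and $DV_j\ne0$ in a disk $B$ centered at $p$. Suppose that $V_j\to V$ in $C^1(B)$, where $DV(p)=0$ and $V$ is not constant near $p$. Then, along a subsequence, there are $z_j\to p$ and $r_j,s_j\downarrow0$ such that
\[
\frac{V_j(z_j+r_jz)-V_j(z_j)}{s_j}\to W(z)\quad\text{in }C^1_\loc(\C),
\]
where $\partial W\colon\C\to\C^3$ is a non-constant holomorphic polynomial without zeros.
\end{lem}

\begin{proof}
By Lemma \ref{lem:factor}, in a smaller disk we have $\partial V_j=P_jH_j$, with $P_j\to P$ and $H_j\to H$ uniformly along a subsequence. The maps $H_j$ have no zeros, while $H$ vanishes at $p$ to a finite order $\ell\ge1$. It suffices to find $z_j\to p$ and $r_j,c_j\downarrow0$ such that $c_j^{-1}H_j(z_j+r_jz)$ converges locally uniformly to a non-constant polynomial $G$ without zeros. We can then take $s_j=c_jr_j$, and $\partial W=P(p)G$.

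We argue by induction on $\ell$. Suppose that the component $H^1$ has order exactly $\ell$. By Hurwitz's theorem, $(H_j^1)^{(\ell-1)}$ has a zero $z_j\to p$. Let
\[
r_j=\max_{0\le i<\ell}|H_j^{(i)}(z_j)|^{1/(\ell-i)}.
\]
Then $0<r_j\to0$, and $G_j(z)=r_j^{-\ell}H_j(z_j+r_jz)$ subconverges to a polynomial $G$ of degree $\ell$. The component $G^1$ has degree $\ell$ and no term of degree $\ell-1$, while $G$ has a non-zero term of degree less than $\ell$. So $G$ is not of the form $(z-z_0)^\ell a$, and all its zeros have order less than $\ell$. If there are none, we are done. Otherwise we apply the inductive hypothesis to $G_j$ at one of them.
\end{proof}

Minimality excludes such limits in the interior.

\begin{lem}\label{lem:flat}
Let $\vp_j\colon B_{R_j}\to\D$ be holomorphic embeddings with $R_j\to\infty$, and let $s_j\downarrow0$. Suppose that
\[
W_j=\frac{v_j\circ\vp_j-v_j(\vp_j(0))}{s_j}\to W\quad\text{in }C^1_\loc(\C),
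\]
where $\partial W$ is a holomorphic polynomial without zeros. Then $\partial W$ is constant.
\end{lem}

\begin{proof}
The map $W$ is a conformal minimal immersion, and it is complete because $|\partial W|$ is bounded below. It suffices to show that its image is planar. Indeed, $\partial W$ is then a fixed vector times a scalar polynomial without zeros.

Let $d_j=\dist(v_j(\vp_j(0)),\partial M)/s_j$. If a subsequence of $(d_j)$ is bounded, then $W$ takes values in a half-space, and it is planar by Liouville's theorem.

If $d_j\to\infty$, then for every $\zeta\in C_c^\infty(\C;\R^3)$ and all large $j$, the map $W_j+\zeta$ corresponds to an admissible competitor for $v_j$. After rescaling, the oscillation of the weights tends to zero on bounded sets. Hence $W$ has no more area than $W+\zeta$ on the support of $\zeta$. So $W$ is stable, and it is planar by \cite{dCP,FCS}.
\end{proof}

\begin{prop}\label{prop:interior}
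The limit $v$ in Lemma \ref{lem:compact} is an immersion in $\D$.
\end{prop}

\begin{proof}
Since $v$ spans $\Gamma$, Lemma \ref{lem:factor} shows that it is not constant on any open set. At a branch point, Lemmas \ref{lem:blowup} and \ref{lem:flat} would contradict each other.
\end{proof}

We now fix smooth functions $\sigma_j\colon\R\to\R$ such that $0\le\sigma_j'\le1$, $\sigma_j(s)=s$ for $s\ge-j^{-2}$, and $\sigma_j$ is constant for $s\le-2j^{-2}$. In particular
\begin{equation}\label{eq:sigma}
s^+-2j^{-2}\le\sigma_j(s)\le s^+ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:some}]
For large $j$, the functions $\phi_j=\Lambda\sigma_j(-\rho)$ are weights. They are bounded in $C^1$ and tend to zero uniformly in $\overline M$. By lower semicontinuity of the energy, the limit $v$ is a solution. By Proposition \ref{prop:interior}, it is an immersion in $\D$.
\end{proof}

\section{Unique continuation and regularity at the contour}\label{sec:boundary}

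In this section $u$ is a reduced solution, $\Gamma$, $A$ and $\eta$ are as in Definition \ref{def:reduced}, and $S=u(\overline\D)$. We construct weights which do not penalize $u$, and for which the limit $v$ is an immersion in the \emph{closed} disk.

Let $t$ be the signed distance to $A$, and let $\Pi$ be the nearest point projection onto $A$. Fix an annular neighborhood $A_1\Subset A$ of $\Gamma$ and a tubular neighborhood $\cN\Subset M$ of $A_1$ with $\Pi(\cN)=A_1$. We take $\cN$ so thin that $t$ and $\Pi$ are smooth near $\overline\cN$.

Let $w$ be a conformal solution of \eqref{eq:weighted} with values in $\cN$ and unit normal $N$. Then $\tau=t\circ w$ satisfies
\[
\Delta\tau=\lambda_w^2\big(\Delta t-\Hess t(N,N)\big)+\lambda_w^2\,\nabla\phi\cdot\nabla t-D(\phi\circ w)\cdot D\tau .
\]
As $A$ is minimal, $|\Delta t|\le C|t|$. As $\nabla t$ is in the kernel of $\Hess t$,
\[
\lambda_w^2|\Hess t(N,N)|\le C\lambda_w^2\big(1-(N\cdot\nabla t)^2\big)=C|D\tau|^2.
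\]
Therefore
\begin{equation}\label{eq:height}
\big|\Delta\tau-\lambda_w^2\,(\nabla\phi\cdot\nabla t)(w)\big|\le C\big(|\tau|+|D\tau|\big),
\end{equation}
where $C$ depends only on $\cN$ and on bounds for $|Dw|$ and $|\nabla\phi|$.

\begin{lem}\label{lem:collar}
Every solution $w$ with contour $\Gamma$ maps some boundary annulus into $A$.
\end{lem}

\begin{proof}
Near $\partial\D$, \eqref{eq:height} holds with $\phi=0$. By Definition \ref{def:reduced}(ii), both $\tau$ and $D\tau$ vanish on $\partial\D$. Extending $\tau$ by zero outside $\D$, we conclude from the classical UCP \cite{Ar} that $\tau=0$ near $\partial\D$.
\end{proof}

We want to penalize the side $\{t>0\}$ near $\Gamma$. Other sheets of $u$ may cross $A$, so the penalization has to vanish on them. The next lemma shows that it need not vanish too fast.

\begin{lem}\label{lem:chi}
There are a non-negative $\chi\in C_c^\infty(\cN)$, a number $\gamma>0$ and an open neighborhood $A_2$ of $\Gamma$ in $A_1$ such that
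\[
\chi=0\quad\text{on }S\setminus A,\qquad\qquad\int_{A_2}\chi^{-\gamma}\,d\cH^2<\infty.
\]
\end{lem}

\begin{proof}
Given $y\in\Gamma$, consider the surfaces of Definition \ref{def:reduced}(iii) whose germ at $y$ is not that of $A$. Let $g_y$ be the product of their analytic defining functions. In a small ball around $y$, the function $g_y$ vanishes on $S\setminus A$, and its restriction to $A$ is analytic and not identically zero. So some negative power of $|g_y|$ is integrable on $A$ near $y$. We cover $\Gamma$ by finitely many such balls and let $\chi=\sum\zeta_yg_y^2$, where $(\zeta_y)$ is a subordinate partition of unity near $\Gamma$.
\end{proof}

Let $\cK$ be the space of functions $k\in C^\infty(\R^3)$ which are constant outside a compact set and satisfy $\nabla k\cdot\nabla t=0$ on $A_1$. For large $j$ we consider the weights
\begin{equation}\label{eq:weights}
\phi_j=\Lambda\sigma_j(-\rho)+\chi\,\sigma_j(t)+k_j,\qquad k_j\in\cK,\quad\|k_j\|_{C^2}\le1/j .
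\end{equation}
They are bounded in $C^1$. By \eqref{eq:sigma} and Lemma \ref{lem:chi}, we have $\phi_j-k_j\ge-Cj^{-2}$ in $\overline M$ and $\phi_j-k_j\le0$ on $S$. So every $\phi_j$-minimizer $v_j$ satisfies
\begin{equation}\label{eq:compare}
e^{-Cj^{-2}}\int e^{k_j}\,d\mu_{v_j}\le\int e^{k_j}\,d\mu_u .
\end{equation}

\begin{defn}
We denote by $\cI$ the set of all subsequential limits, in $C^1(\overline\D)$, of sequences of $\phi_j$-minimizers with $\phi_j$ as in \eqref{eq:weights}.
\end{defn}

By Lemma \ref{lem:compact} and a diagonal argument, $\cI$ is a non-empty compact subset of $C^1(\overline\D)$. By \eqref{eq:compare} and (P1), its elements are solutions with contour $\Gamma$.

\begin{lem}\label{lem:side}
Let $v_j\to v\in\cI$ be as in the definition of $\cI$. There is a boundary annulus in which $t\circ v_j\le0$ for all large $j$. Moreover, $Dv_j\neq0$ on $\partial\D$ for all large $j$.
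\end{lem}

\begin{proof}
By Lemma \ref{lem:collar}, $v$ maps the closure of some boundary annulus $R$ into $A_2$. On $R$ we put
\[
\tau_j=t\circ v_j,\qquad q_j=\lambda_{v_j}^2\,\chi(\Pi\circ v_j)\ge0 .
\]
Then $\tau_j\to0$ uniformly, and $\tau_j=0$ on $\partial\D$. For large $j$, the first term in \eqref{eq:weights} is constant in $\cN$. Thus, in $\cN\cap\{t>-j^{-2}\}$,
\[
\nabla\phi_j\cdot\nabla t=\chi+t\,\nabla\chi\cdot\nabla t+\nabla k_j\cdot\nabla t\ge\chi\circ\Pi-C|t|.
\]
So \eqref{eq:height} gives
\begin{equation}\label{eq:sub}
\Delta\tau_j\ge q_j-C\big(|\tau_j|+|D\tau_j|\big)\quad\text{in }R\cap\{\tau_j>-j^{-2}\},
\end{equation}
with $C$ independent of $j$ and $R$.

Write $g=\tau_j^+$. Let $\zeta$ be a Lipschitz function such that $\zeta g=0$ on $\partial R$. Testing \eqref{eq:sub} with $\zeta^2g$, we get
\begin{equation}\label{eq:cacc}
\int_R|D(\zeta g)|^2+\int_R\zeta^2q_j\,g\le C_0\int_R\big(\zeta^2+|D\zeta|^2\big)g^2 .
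\end{equation}
We fix $R$ so thin that its first Dirichlet eigenvalue exceeds $C_0$.

Let $R_0\Subset R$ be a concentric annulus. By Proposition \ref{prop:interior}, the maps $\Pi\circ v_j$ converge in $C^1$, near $\overline{R_0}$, to a local diffeomorphism into $A_2$. So Lemma \ref{lem:chi} and the change of variables formula give
\begin{equation}\label{eq:negative}
\int_{R_0}q_j^{-\gamma}\le C\quad\text{for all large }j.
\end{equation}
Let $R_i$ be concentric annuli which decrease to the middle half $R_\infty$ of $R_0$, with gaps comparable to $2^{-i}$. Let $y_i=\int_{R_i}g^2$. By \eqref{eq:cacc} and the Sobolev inequality,
\[
\|g\|_{L^4(R_{i+1})}^2+\int_{R_{i+1}}q_j\,g\le C4^iy_i .
\]
With $\beta=\gamma/(1+\gamma)$, H\"older's inequality and \eqref{eq:negative} give
\[
\|g\|_{L^\beta(R_{i+1})}\le\Big(\int_{R_{i+1}}q_j\,g\Big)\Big(\int_{R_{i+1}}q_j^{-\gamma}\Big)^{1/\gamma}\le C4^iy_i .
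\]
Define $\theta\in(0,1)$ by $\frac12=\frac\theta\beta+\frac{1-\theta}4$. By interpolation,
\[
y_{i+1}\le\|g\|_{L^\beta(R_{i+1})}^{2\theta}\|g\|_{L^4(R_{i+1})}^{2(1-\theta)}\le C(4^iy_i)^{1+\theta}.
\]
For large $j$ the number $y_0$ is small, and hence $y_i\to0$. Thus $g=0$ in $R_\infty$.

We now apply \eqref{eq:cacc} with a cut-off $\zeta$ which passes from $0$ to $1$ across $R_\infty$ and equals $1$ up to $\partial\D$. Then $gD\zeta=0$, and by the choice of $R$ we get $\zeta g=0$. This proves the first assertion.

For fixed large $j$, there is a thinner boundary annulus in which $-j^{-2}<\tau_j\le0$, and \eqref{eq:sub} holds there. If $\tau_j$ vanished identically in it, then so would $q_j$. This is impossible, since $v_j$ would be an immersion into $A_2$, where $\chi>0$ almost everywhere. By the strong maximum principle and Hopf's lemma, $\partial_r\tau_j>0$ on $\partial\D$.
\end{proof}

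\begin{prop}\label{prop:closed}
Every $v\in\cI$ is an immersion in $\overline\D$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:interior}, we only need to consider boundary points. Suppose that $Dv(\xi)=0$ for some $\xi\in\partial\D$, and let $v_j\to v$ be as above.

We use the reflected maps $V_j$ of \eqref{eq:reflect}. As the first two components of $\Theta$ we take Fermi coordinates of $\Gamma$ in $A$, composed with $\Pi$, and as the third we take $t$. After an orthogonal change of coordinates in $\R^3$, the differential of $\Theta$ at $v(\xi)$ is the identity.

By Lemma \ref{lem:side}, $DV_j$ has no zeros in a fixed disk around $0$, and $V_j^3\le0$ in its upper half. Lemma \ref{lem:blowup} provides $z_j\to0$, $r_j,s_j\downarrow0$ and a limit $W$ such that $G=\partial W$ is a non-constant polynomial without zeros. By the symmetry \eqref{eq:reflect} we may assume that $\im z_j\ge0$.

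On the rescaled upper half-planes, the rescalings of $V_j$ and of $v_j\circ\vp$ have the same limit. In particular $W$ is conformal. By Lemma \ref{lem:flat}, the sequence $\im z_j/r_j$ must be bounded. After passing to a subsequence and translating $W$, we may therefore assume that $z_j$ is real.

Then $W^3$ is a harmonic polynomial which vanishes on the real axis and is non-positive above it. So it is a multiple of $\im z$, and $G^3$ is constant. By conformality,
\[
(G^1+iG^2)(G^1-iG^2)=-(G^3)^2 .
\]
If $G^3\neq0$, both factors on the left are polynomials without zeros. If $G^3=0$, one factor vanishes identically, and the other has no zeros because $G$ has none. In both cases $G$ is constant, a contradiction.
\end{proof}

\section{Total curvature and absence of branch points}\label{sec:curvature}

We keep the notation of the previous section. The freedom in the choice of $k_j$ in \eqref{eq:weights} gives the following selection principle.

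\begin{lem}\label{lem:select}
Let $h\in C(\R^3)$ be constant outside a compact set. Then there is $v\in\cI$ such that
\[
\int h\,d\mu_v\le\int h\,d\mu_u .
\]
\end{lem}

\begin{proof}
Suppose first that $h\in\cK$. By homogeneity we may assume that $\|h\|_{C^2}\le1$, and we take $k_j=h/j$. Expanding the exponentials in \eqref{eq:compare}, we obtain
\[
\cA(v_j)+\frac1j\int h\,d\mu_{v_j}\le\cA(u)+\frac1j\int h\,d\mu_u+\frac C{j^2}.
\]
Since $v_j\in\cC(\Gamma)$, we have $\cA(v_j)\ge\cA(u)$. Multiplying by $j$ and passing to the limit gives the conclusion.

As $\cI$ is compact, it remains to show that any $h$ as in the statement is a uniform limit of elements of $\cK$. We may assume that $h$ is smooth. Take $\omega\in C_c^\infty(\R)$ with $\omega(0)=0$ and $\omega'(0)=1$. Take also a cut-off $\zeta$ which equals $1$ in $\cN$ and is supported where $t$ and $\Pi$ are smooth. Then the functions
\[
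h-\e\,\zeta\,\omega(t/\e)\,(\nabla h\cdot\nabla t)\circ\Pi
\]
belong to $\cK$ and converge uniformly to $h$ as $\e\downarrow0$.
\end{proof}

The last ingredient is that the Gauss curvature depends only on the position in $S$, and not on the way in which the sheets are joined.

\begin{lem}\label{lem:K}
There is a Borel function $K\colon S\to\R$ such that, for every solution $w$ with contour $\Gamma$ and image in $S$, we have $K_w=K\circ w$ almost everywhere.
\end{lem}

\begin{proof}
Two embedded $C^{1,1}$ surfaces have the same Gauss curvature at $\cH^2$-a.e.\ point of their intersection. Indeed, the points of transversal intersection form a null set. Near a point of tangency, both surfaces are graphs over the same plane, and the first and second derivatives of two $C^{1,1}$ functions agree a.e.\ on the set where the functions agree.

Up to an $\cH^2$-null set, $S$ is a union of countably many embedded $C^{1,1}$ surfaces. We define $K(y)$ as the curvature of the first of them which contains $y$. Away from its isolated branch points, $w$ is locally a $C^{1,1}$ embedding, and the lemma follows.
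\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:reduce}, it suffices to show that $b(u)=0$ when $u$ is reduced.

The set $\cI$ is compact in $C^1(\overline\D)$ and, by Proposition \ref{prop:closed}, consists of immersions of $\overline\D$. Hence its elements are injective on all subsets of $\overline\D$ of some fixed small diameter. So there is $n_0$ such that no $v\in\cI$ takes any value more than $n_0$ times.

Let $v\in\cI$ have image in $S$. By the area formula,
\begin{equation}\label{eq:mult}
\mu_v\le n_0\,\cH^2|_S\le n_0\,\mu_u .
\end{equation}
Moreover, $u$ and $v$ have the same conormal $\eta$, and $b(v)=0$. So Lemmas \ref{lem:GB} and \ref{lem:K} show that $K\in L^1(\mu_u)$ and
\begin{equation}\label{eq:b}
2\pi\,b(u)=\int K\,d\mu_u-\int K\,d\mu_v .
\end{equation}

Given $\e>0$, choose $h\in C_c(\R^3)$ with $\int|K-h|\,d\mu_u<\e$, and let $d=\min\{\dist(\cdot,S),1\}$. For each $L\ge1$, Lemma \ref{lem:select} applied to $Ld-h$ gives $v_L\in\cI$ with
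\[
L\int d\,d\mu_{v_L}-\int h\,d\mu_{v_L}\le-\int h\,d\mu_u .
\]
Let $v\in\cI$ be a subsequential limit of $v_L$ as $L\to\infty$. Then
\[
\int d\,d\mu_v=0,\qquad\int h\,d\mu_u\le\int h\,d\mu_v.
\]
Since $v$ is an immersion, the first relation shows that its image lies in $S$. Thus \eqref{eq:mult} and \eqref{eq:b} apply, and
\[
2\pi\,b(u)\le\int h\,d\mu_u-\int h\,d\mu_v+(1+n_0)\e\le(1+n_0)\e .
\]
As $n_0$ does not depend on $\e$, we conclude that $b(u)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fb}]
Since $\Gamma\subset M$, the free boundary is a compact subset of $\D$. Near it, the non-negative function $\rho\circ u$ solves
\[
\Delta(\rho\circ u)=F\,\mathbf 1_{\{\rho\circ u>0\}},\qquad F=\sum_{i=1}^2\Hess\rho_u(u_i,u_i),
\]
see \cite{FKS,FGKS}, and $F$ is Lipschitz by (P2). Where $\rho\circ u=0$, the vectors $u_1,u_2$ are tangent to $\partial M$, so by conformality $F=\lambda_u^2\,(\Delta\rho)(u)$ there. By Theorem \ref{thm:main}, $F$ is positive near the free boundary. We are thus in the setting of the classical obstacle problem with a positive Lipschitz right-hand side. The finiteness of the length follows from \cite{C1}, and the remaining assertions from \cite{C2,Bl,Mon}.
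\end{proof}

\section{Future directions and open problems}\label{sec:probs}

We close with three questions which are left open by our results.

\begin{prob}[Higher topological type]
Does Theorem \ref{thm:main} hold for least-area surfaces of prescribed genus with several contours, under the Douglas condition?
\end{prob}

The comparison of total curvatures in Section \ref{sec:curvature} is not specific to disks. Section \ref{sec:contour}, on the other hand, uses the planarity of the domain.

\begin{prob}[Contours touching the obstacle]
Suppose that $\Gamma$ and $\partial M$ are real-analytic, and that $\Gamma\cap\partial M\ne\emptyset$. Can a solution have an interior branch point?
\end{prob}

The contour in Theorem \ref{thm:example} runs along the obstacle for a while and then leaves it, which is impossible for analytic data.

\begin{prob}[Branch points of tangent maps]
Let $M\subset\R^3$, and let $u\colon\R^3\to\overline M$ be a non-constant, $0$-homogeneous minimizing constraint map. Can the restriction of $u$ to $\mathbb S^2$ have a branch point?
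\end{prob}

This restriction is a conformal constraint map, but it need not minimize area. An answer would relate the two kinds of singularities studied in \cite{FGKS,FGKSi}.

\end{document}
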